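# Exact Threshold of Collective Localization in the Multiparticle Catalytic Absorption Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ random walks on the half-line that interact only through a point well at the origin. A group of $k$ simultaneous visitors gains the energy $\mathcal U(k)=kf(k)$, where $f\ge0$ is nondecreasing. Nechaev gave $\frac32n\ln n$ as the critical depth $\mathcal U(n)$ for localizing all the walks together. We find the optimal depth exactly for every $n$: it equals $n\ln4-2^{-n}(1+o(1))$. We prove that partial localization never occurs, and that sufficiently many walks are localized together if and only if $\sup f>\ln2$. The free energy of an arbitrary well is computed to within $\ln(n+1)$. Finally, for a random heteropolymer with symmetric binary disorder of strength $\sigma$, we show that the critical point of the $n$-th moment lies at distance $\exp[-\frac\pi2(\sigma^{-2}-2n)_++O(\sqrt n)]$ from the annealed one.

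**Contents.** Introduction. 1. The model and its three possible phases. 2. Two exactly solvable wells. 3. Phase transition for an arbitrary number of walks. 4. In place of a conclusion: the random heteropolymer. Appendix.

## Introduction

A polymer near an attractive impurity trades entropy for contact energy. For one ideal chain this competition is solved exactly, and the same solution describes wetting in two dimensions [1,2]. The problem becomes a many-body one when the impurity acts as a catalyst, so that chains already in contact with it deepen the well for the others.

Nechaev [3] introduced a minimal model of this effect. He concluded that $n\gg1$ walks are localized together when the total depth grows faster than $\frac32n\ln n$, and that slower growth localizes only a fraction of them. Later exact solutions of related models concern few walks: two non-crossing walks with single and double wall contacts [4], and quarter-plane walks with interacting boundaries [5]. Infinite families of many-particle bound states are known in certain boson impurity models [6]. We know of no later solution of the model of [3] for general $n$.

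The model also describes the integer moments of the partition function of a random heteropolymer. There the second moment is singular at a point exponentially close to the annealed one [7]. The shift of the quenched critical point was established in [8] and sharpened in [9], and the critical scaling limit was constructed in [10]. For the analogous system of planar bosons with point interactions, exponential growth of the binding energy with $n$ was predicted in [11,12] and recently proved, with an error $o(n)$ in the exponent, in [13]. We know of no such law for the pinning problem.

Our main results are Theorems 1 and 3. They replace the sufficient depth $\frac32n\ln n$ by the optimal one, give a necessary and sufficient condition on $f$, and exclude the partially localized phase. Section 1 defines the model, and Section 2 solves two special wells. Section 3 treats general wells. Section 4 locates the critical points of the heteropolymer moments (Theorem 4). Technical estimates are proved in the Appendix.

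## 1. The model and its three possible phases

Take $n$ walks on $\{0,1,2,\dots\}$ with steps $\pm1$, all starting at $0$. Let $\mathbf x(t)$ be their positions and $K(\mathbf x)$ the number of zero coordinates. Contacts occur only at even times. The partition function and the free energy per two steps are

$$
Z_{2N}=\sum_{\rm paths}\exp\sum_{t=1}^N\mathcal U\big(K(\mathbf x(2t))\big),\qquad 
F_n=\lim_{N\to\infty}\frac1N\ln\big(4^{-nN}Z_{2N}\big). \tag{1.1}
$$

Here $\mathcal U(k)=kf(k)$, $\mathcal U(0)=0$ and $F_0=0$. We call a well *monotone* if $f(1)\le f(2)\le\cdots$. The model of [3] is a monotone well with $f(1)\ge0$.

It is convenient to embed the lattice in the continuous half-line. For $y>0$ let $a(y)$ and $b(y)$ be the nearest even and the nearest odd integer. Applied to each coordinate, they define two partitions of $\mathbb R_+^n$ into boxes. Let $E_a,E_b$ be the orthogonal projections in $L^2(\mathbb R_+^n)$ that average over these boxes. Their ranges consist of the functions of even and of odd configurations, respectively.

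Each averaging is one step of $n$ independent reflected simple random walks. The two-step transition operator on the range of $E_a$ is therefore

$$P_n=E_aE_bE_a=P^{\otimes n},\qquad 0\le P\le1 .$$

A reflected walk leaves the origin with probability $1$ rather than $\frac12$. Hence the transfer operator of (1.1) is

$$
T_n=w(K)^{1/2}P_n\,w(K)^{1/2},\qquad w(k)=2^{-k}e^{\mathcal U(k)} . \tag{1.2}
$$

It is self-adjoint, its kernel is nonnegative and irreducible, and only polynomially many endpoints can be reached in $N$ steps. Consequently $F_n=\ln\lambda_n$ with $\lambda_n=\|T_n\|$. The identity $\|XX^*\|=\|X^*X\|$ gives two descriptions of this norm:

$$
\lambda_n=\sup_{\beta=E_b\beta}\frac{\int w\,(E_a\beta)^2}{\int\beta^2}, \tag{1.3}
$$

$$
\lambda_n\le\lambda\iff w(K)\le\lambda P_n^{-1}. \tag{1.4}
$$

All operator inequalities are meant in the sense of quadratic forms.

On functions vanishing at $x_n=0$, the form of $T_n$ coincides with that of $T_{n-1}\otimes P$. Spreading the last walk over a long interval shows that $F_n\ge F_{n-1}$. There are thus three possibilities:

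- the walks are *delocalized* if $F_n=0$;
- they are *partially localized* if $F_n=F_{n-1}>0$;
- they are *simultaneously localized* if $F_n>F_{n-1}$.

The last name is justified by a lattice version of standard facts about many-body bound states [14], proved in Appendix A.1.

**Lemma 1.** *If $F_n>F_{n-1}$, then $\lambda_n$ is a simple isolated eigenvalue of $T_n$. Its eigenfunction $\psi$ is positive, symmetric, and exponentially decaying in $|\mathbf x|$.*

In this phase the stationary distribution $\psi^2$ confines every walk, and all $n$ walks occupy the origin together with positive probability. We want to know which wells produce this phase.

## 2. Two exactly solvable wells

### 2.1 One walk

We recall the classical solution [1,2]. Put $c=w(1)$, and let $u_c(t)$ be the diagonal element of $T_1^t$ at the origin. First returns of the reflected walk have the generating function $1-\sqrt{1-z}$, so

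$$
\sum_{t\ge0}u_c(t)z^t=\frac1{1-c+c\sqrt{1-z}} . \tag{2.1}
$$

Thus $\lambda_1=1$ for $c\le1$, while for $c\ge1$ it equals $\lambda(c)=c^2/(2c-1)$. Taking tensor powers in (1.4) gives

$$
c^K\le\lambda(c)^nP_n^{-1}\qquad(c\ge1). \tag{2.2}
$$

For $c=1$ we write $u(t)=4^{-t}\binom{2t}t$. Since $(\pi(t+1))^{-1/2}\le u(t)\le(\pi t)^{-1/2}$,

$$
\sum_{t\ge1}u(t)^3\le\pi^{-3/2}\zeta(3/2)<\tfrac12 . \tag{2.3}
$$

Let $\Pi_A$ be the projection onto configurations in which all walks of the set $A$ are at the origin. Then $\binom Kj=\sum_{|A|=j}\Pi_A$. The sum in (2.3) is the diagonal element of $(P_3^{-1}-1)^{-1}$ at the origin. By Cauchy–Schwarz,

$$
\Pi_{\{1,2,3\}}\le\tfrac12(P_3^{-1}-1). \tag{2.4}
$$

### 2.2 A well at the main corner

Let $f(1)=\dots=f(n-1)=0$, so that only the corner $\mathbf x=0$ is attractive. Introduce the normalized Catalan numbers and their generating function,

$$
d_t=\frac{4^{-t}}{t+1}\binom{2t}t,\qquad G_n(z)=\sum_{t\ge1}d_t^{\,n}z^t .
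$$

At each intermediate visit to the corner write $e^{\mathcal U(n)}=1+(e^{\mathcal U(n)}-1)$. The generating function of closed trajectories becomes

$$\frac{e^{\mathcal U(n)}G_n(z)}{1-(e^{\mathcal U(n)}-1)G_n(z)} .$$

Therefore $F_n>0$ exactly when $\mathcal U(n)>\mathcal U_*(n)$, where

$$
\mathcal U_*(n)=\ln\Big(1+\frac1{G_n(1)}\Big)=n\ln4-2^{-n}+O\big((5/16)^n\big). \tag{2.5}
$$

The expansion uses $d_1=\frac14$, $d_2=\frac18$ and $d_3=\frac5{64}$.

This also shows where the term $\frac32n\ln n$ of [3] comes from. It was obtained by expanding the integrand of

$$
I_n=\frac1{\pi^n}\int_{[0,\pi]^n}\frac{\prod_i\sin^2k_i}{1-\prod_i\cos k_i}\,d\mathbf k
$$

near $\mathbf k=0$. That region does not dominate. Summing the geometric series gives exactly $I_n=2^{-n}(1+G_n(1))$, which decays only exponentially.

## 3. Phase transition for an arbitrary number of walks

### 3.1 Adding one walk

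Suppose that $n\ge1$ walks are simultaneously localized and that

$$
w(n+1)\ge w(n). \tag{3.1}
$$

We shall prove that $F_{n+1}>F_n$. Nothing is assumed about the lower levels of the well, so the new walk may be repelled at most of its contacts. We therefore give the old ground state to the $n$ *lowest* walks, whichever they are, and let the highest walk decay slowly. Slow cutoffs of this kind are familiar from geometric binding in waveguides [15].

Let $\psi$ be as in Lemma 1. Put $\lambda=\lambda_n$, $\alpha=w^{1/2}\psi$ and $\beta=E_b\alpha$. The eigenvalue equation reads $E_a\beta=\lambda\alpha/w$. Define

$$
q=\frac{\lambda\alpha^2}w+\beta^2-2\alpha\beta=\alpha E_a\beta+\beta E_b\alpha-2\alpha\beta .
$$

For any function $g$ of at most linear growth,

$$
\int qg=\int\alpha\beta\,(E_ag+E_bg-2g). \tag{3.2}
$$

In particular $\int q=0$.

Now take $g=M$, where $M(\mathbf y)=\max_iy_i$. Let $\xi$ be uniform on $[-1,1]^n$, and put $\mu(\mathbf v)=\mathbb E\|\mathbf v+\xi\|_\infty$. Consider a unit lattice cube with centre $\mathbf v$. On it, $\alpha\beta$ is a positive constant. The rounded configurations $\mathbf a,\mathbf b$ are opposite vertices of the cube, and $E_aM=\mu(\mathbf a)$, $E_bM=\mu(\mathbf b)$. This remains true when some $a_i=0$, because $|\xi_i|$ is uniform on $[0,1]$. By convexity,

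$$
\mu(\mathbf a)+\mu(\mathbf b)\ge2\mu(\mathbf v)\ge2\,\mathbb E\|\mathbf v+\xi/2\|_\infty .
$$

The second step uses $\mathbf v+\xi/2=\frac34(\mathbf v+\xi)+\frac14(\mathbf v-\xi)$.

The right side is twice the mean of $M$ over the cube, so every cube contributes nonnegatively to (3.2). On $[0,1]^n$, both $\mu(\mathbf a)$ and the mean of $M$ equal $\frac n{n+1}$, whereas $\mu(\mathbf b)=\frac{2n}{n+1}$. Hence

$$
\int qM>0 . \tag{3.3}
$$

For a point of $\mathbb R_+^{n+1}$, let $s$ be its largest coordinate and $\mathbf y$ the remaining ones. Set

$$
\alpha'=\alpha(\mathbf y)\,e^{-\delta a(s)},\qquad\beta'=\beta(\mathbf y)\,e^{-\delta b(s)},\qquad\delta>0 .
$$

The maps $a,b$ are nondecreasing, and $\alpha,\beta$ are symmetric. So $\alpha'$ depends only on the even configuration and $\beta'$ only on the odd one.

The new weight $w'$ equals $w(\mathbf y)$ unless the highest walk is at the origin. In that case all the walks are there, and $w'\ge w(\mathbf y)$ by (3.1). Thus $Q=\int(\lambda\alpha'^2/w'+\beta'^2-2\alpha'\beta')$ satisfies

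$$
\frac Q{n+1}\le\int d\mathbf y\int_{M(\mathbf y)}^\infty ds\Big[\frac{\lambda\alpha^2}we^{-2\delta a(s)}+\beta^2e^{-2\delta b(s)}-2\alpha\beta e^{-\delta(a(s)+b(s))}\Big]. \tag{3.4}
$$

Over $(0,\infty)$ the three exponentials integrate to $\coth2\delta$, $1/\sinh2\delta$ and $1/(2\sinh\delta)$. Each of these equals $\frac1{2\delta}+O(\delta)$, and the divergent parts cancel because $\int q=0$. Over $(0,M)$ each integral is at most $M$ and tends to $M$. By dominated convergence, the right side of (3.4) tends to $-\int qM$ as $\delta\to0$. By (3.3), $Q<0$ for small $\delta$.

If $\lambda_{n+1}\le\lambda$, then (1.3) would give

$$
2\int\alpha'\beta'=2\int\alpha'E_a\beta'\le\int\frac{\lambda\alpha'^2}{w'}+\frac1\lambda\int w'(E_a\beta')^2\le\int\frac{\lambda\alpha'^2}{w'}+\int\beta'^2,
$$

that is, $Q\ge0$. Therefore $F_{n+1}>F_n$.

Now let the well be monotone, and let $n_c$ be the first $n$ with $F_n>0$, if one exists. Then $F_{n_c}>F_{n_c-1}$. Also $f(n_c)>\ln2$, since otherwise $w(k)\le1$ for all $k\le n_c$. Hence $\ln w(n)=n(f(n)-\ln2)$ increases for $n\ge n_c$, and (3.1) holds at every subsequent step. Induction proves the following.

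**Theorem 1 (all or nothing).** *For every monotone well there is $n_c\in\{1,2,\dots,\infty\}$ such that $n$ walks are delocalized if $n<n_c$ and simultaneously localized if $n\ge n_c$. There is no partially localized phase.*

### 3.2 Free energy of an arbitrary well

In this subsection $f$ is any real sequence and $n\ge2$. Define

$$
J(\rho)=\ln4-(2-\rho)\ln(2-\rho)+(1-\rho)\ln(1-\rho),\qquad D_k=\mathcal U(k)-nJ(k/n). \tag{3.5}
$$

The function $J$ is convex on $[0,1]$, with $J(0)=0$, $J'(0)=\ln2$ and $J(1)=\ln4$. It is the Legendre transform

$$
J(\rho)=\sup_{c\ge1}\,[\rho\ln(2c)-\ln\lambda(c)], \tag{3.6}
$$

with the optimum at $2c=(2-\rho)/(1-\rho)$.

*Upper bound.* We have $\mathbf 1_{K=k}\le c^{K-k}$. By (2.2) and (3.6), $w(k)\mathbf 1_{K=k}\le e^{D_k}P_n^{-1}$. Summing over $k$ and using (1.4),

$$\lambda_n\le\sum_{k=0}^ne^{D_k}.$$

*Lower bound.* Fix $k\ge1$, and put $\rho=k/n$, $r=1-\rho$. In (1.3) take $\beta=\phi^{\otimes n}$, where $\phi(2j+1)\propto r^j$ and $\int\phi^2=1$. Then

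$$
\int_0^1(E_a\phi)^2=\frac{1-r^2}2,\qquad\int_1^\infty(E_a\phi)^2=\frac{(1+r)^2}4 .
$$

Keeping only the configurations with $K=k$ gives

$$
\lambda_n\ge\binom nke^{\mathcal U(k)}4^{-n}\rho^k(2-\rho)^{2n-k}=\binom nk\rho^k(1-\rho)^{n-k}e^{D_k}\ge\frac{e^{D_k}}{n+1}.
$$

The last step holds because $k$ is a mode of the binomial law with parameter $k/n$. For $k=0$ we use $\lambda_n\ge1$.

*Exact delocalization.* Apply (2.4) to a triple of walks and (2.2) to the others. Since $(P_3^{-1}-1)\otimes P_{n-3}^{-1}\le P_n^{-1}-1$, summation over triples yields

$$
\binom K3c^{K-3}\le\frac12\binom n3\lambda(c)^{n-3}(P_n^{-1}-1).
$$

Using $c/\lambda(c)\le2$ and optimizing over $c$, we get

$$
w(k)\mathbf 1_{K=k}\le\frac{2n^3}{3}\binom k3^{-1}e^{D_k}(P_n^{-1}-1)\qquad(3\le k\le n). \tag{3.7}
$$

Suppose that each $k$ satisfies $w(k)\le1$ or $D_k\le-3\ln n$. For $k\le2$ the second condition implies the first, because $nJ(k/n)\le k\ln4$. Sum (3.7) over the $k$ with $w(k)>1$ and use $\sum_{k\ge3}\binom k3^{-1}=\frac32$. The result is $w(K)-1\le P_n^{-1}-1$, so $F_n=0$. We have proved the following.

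**Theorem 2 (critical profile).** *For every well and every $n\ge2$,*

$$
\Big|F_n-\max_{0\le k\le n}\big[\mathcal U(k)-nJ(k/n)\big]\Big|\le\ln(n+1).
$$

*Moreover, $F_n=0$ whenever $\mathcal U(k)\le\max\{k\ln2,\ nJ(k/n)-3\ln n\}$ for all $k\le n$.*

### 3.3 The critical depth

We return to monotone wells with $f\ge0$ and put $f_\infty=\sup f$. By Theorem 1, it is enough to decide whether $F_n>0$.

Lowering $f(1),\dots,f(n-1)$ to zero can only decrease $F_n$. Section 2.2 therefore shows that $\mathcal U(n)>\mathcal U_*(n)$ implies $F_n>0$, and that this bound cannot be improved.

If $f_\infty\le\ln2$, then $w\le1$ and every $F_n$ vanishes. If $f_\infty>\ln2$, apply Theorem 2. The bound $\mathcal U(k)\le kf_\infty$ and the choice $k=\lceil\rho n\rceil$ give

$$F_n/n\to\sup_{0<\rho\le1}[\rho f_\infty-J(\rho)].$$

By (3.6) this limit equals $\ln\lambda(e^{f_\infty}/2)$, which is positive. This answers the question of Section 1.

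**Theorem 3 (simultaneous localization).** *Let $0\le f(1)\le f(2)\le\cdots$.*

- *For every $n\ge1$, all $n$ walks are simultaneously localized if*
$$
\mathcal U(n)>\mathcal U_*(n)=\ln\Big(1+\frac1{\sum_{t\ge1}d_t^{\,n}}\Big)=n\ln4-2^{-n}(1+o(1)).
$$
*This is optimal: for each depth $0\le\mathcal U(n)\le\mathcal U_*(n)$, the well with $f(1)=\dots=f(n-1)=0$ is delocalized.*

- *For a fixed well, simultaneous localization holds for all large $n$ if and only if $f_\infty>\ln2$. Otherwise the walks are delocalized for every $n$. In the localized case*
$$
\lim_{n\to\infty}\frac{F_n}n=\ln\frac{e^{2f_\infty}}{4(e^{f_\infty}-1)},
$$
*which is read as $+\infty$ if $f_\infty=\infty$.*

Thus the depth per particle need not diverge at all. The well $f(k)=\frac32\ln k$, regarded as critical in [3], localizes all the walks for every $n\ge3$, since $e^{\mathcal U(3)}=3^{9/2}>65>e^{\mathcal U_*(3)}$.

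## 4. In place of a conclusion: the random heteropolymer

Theorem 2 leaves a window of width $O(\ln n)$ around the phase boundary. The wells generated by a weakly disordered heteropolymer fall inside this window, and we now locate their transition.

Give a single walk independent, identically distributed contact weights $2c(1+\eta_t)$. Here $\eta>-1$ is bounded, $\langle\eta\rangle=0$ and $\langle\eta^2\rangle=\sigma^2>0$. Two equally likely monomer energies $\varepsilon_1,\varepsilon_2$ correspond to $\eta=\pm\sigma$, with $\sigma=\tanh(|\varepsilon_1-\varepsilon_2|/2)$.

The $n$-th moment of the partition function is (1.1) for the monotone well

$$
w(k)=c^k\langle(1+\eta)^k\rangle=c^k\Big[1+\sum_{j\ge2}\langle\eta^j\rangle\binom kj\Big].
$$

Fix the law of $\eta$ and let $c_n=\sup\{c:F_n=0\}$. The annealed point is $c_1=1$, and $0<c_n\le1$.

Let $n\ge2$ and $c=1-\epsilon$, with $0<\epsilon\le n^{-4}$. The operator $T_1$ is a Jacobi matrix, and the indicator of the origin is a cyclic unit vector for it. By Stieltjes inversion of (2.1), $T_1$ is multiplication by $e^{-\omega}$ in $L^2(\nu_c)$, where $\nu_c$ is the probability measure

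$$
\nu_c(d\omega)=\frac{c\sqrt{e^\omega-1}\;d\omega}{\pi[\epsilon^2+c^2(e^\omega-1)]}\le\frac{\bar\nu(d\omega)}c,\qquad\bar\nu(d\omega)=\frac{d\omega}{\pi\sqrt\omega},\qquad\omega>0. \tag{4.1}
$$

In this representation $\Pi_A$ integrates out the variables $\omega_i$, $i\in A$. Put $\Omega=\sum_i\omega_i$. The argument that gave (1.4) now gives

$$
F_n=0\iff\sum_{j\ge2}\langle\eta^j\rangle\binom Kj\le e^\Omega-1 . \tag{4.2}
$$

Call a positive function $W_A$ a *majorant* for $A$ if $\int W_A^{-1}\prod_{i\in A}\nu_c(d\omega_i)\le1$ for all values of the other variables. Cauchy–Schwarz in the variables of $A$ then yields

$$
\Pi_Ah\le W_Ah \tag{4.3}
$$

for every function $h\ge0$ of the other variables. The Appendix proves three estimates.

**Lemma 2.** *There is an absolute constant $C_1$ such that, with $L_\pm=\frac2\pi\ln\frac1\epsilon+2n\pm C_1\sqrt n$:*

*(i) in a system of at most $n$ walks, the pairs have majorants with $\sum_{|A|=2}W_A\le L_+\Omega$;*

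*(ii) if $\binom K2\le\Lambda(e^\Omega-1)$ for $n$ walks, then $\Lambda\ge L_-$;*

*(iii) for $n$ walks, $\sum_{j\ge3}(c/\sqrt n)^j\binom Kj\le5(e^\Omega-1)$.*

First let $\eta=\pm\sigma$. Write $K_{A^c}$ for the number of contacts of the walks outside $A$. Induction on $r$, using (i) and (4.3), gives

$$
(2r)!\binom K{2r}=2\sum_{|A|=2}\Pi_A\,(2r-2)!\binom{K_{A^c}}{2r-2}\le2\sum_{|A|=2}W_A\Big(2L_+\sum_{i\notin A}\omega_i\Big)^{r-1}\le(2L_+\Omega)^r .
$$

Since $(2r)!\ge2^rr!$, the sum in (4.2) is at most $e^{\sigma^2L_+\Omega}-1$. It is also at least $\sigma^2\binom K2$. Together with (ii), this proves the following implications with $\delta=0$:

$$
\sigma^2L_+\le1-\delta\ \Longrightarrow\ F_n=0,\qquad\sigma^2L_->1+\delta\ \Longrightarrow\ F_n>0. \tag{4.4}
$$

Next let $\eta$ be general, with $|\eta|\le M_0\sigma$ and $2M_0\sigma\sqrt n\le1$. For $j\ge3$,

$$|\langle\eta^j\rangle|\le(2M_0\sigma\sqrt n)^3(c/\sqrt n)^j .$$

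By (iii), the sum of the terms with $j\ge3$ in (4.2) lies between $\pm\delta(e^\Omega-1)$, where $\delta=40M_0^3\sigma^3n^{3/2}$. Parts (i) and (ii) then give (4.4) with this $\delta$.

To solve (4.4), put $\ell=\frac\pi2(\sigma^{-2}-2n)$ and $\Delta=\frac\pi2(C_1\sqrt n+\delta\sigma^{-2})$. In the range $\ln(1/\epsilon)\ge4\ln n$, the walks are delocalized if $\ln(1/\epsilon)\le\ell-\Delta$ and localized if $\ln(1/\epsilon)>\ell+\Delta$. Since $F_n$ is nondecreasing in $c$ and $c_n>0$,

$$
\big|\ln(1-c_n)+\max(\ell,0)\big|\le\Delta+4\ln n .
$$

**Theorem 4 (critical points of the moments).** *For $\eta=\pm\sigma$, uniformly in $0<\sigma<1$ and $n\ge2$,*

$$
\ln(1-c_n)=-\frac\pi2\Big(\frac1{\sigma^2}-2n\Big)_++O(\sqrt n). \tag{4.5}
$$

*For general disorder with $|\eta|\le M_0\sigma$ and $2\le n\le(2M_0\sigma)^{-2}$, the same formula holds with error $O(\sqrt n+M_0^3\sigma n^{3/2})$. The implied constants are absolute.*

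The moments therefore do not share the annealed critical point, as was suggested in [3]. For fixed $M_0$ and $1\ll n\ll\sigma^{-2}$, their shifts obey the universal law

$$
\Big(\frac{1-c_n}{1-c_2}\Big)^{1/n}\longrightarrow e^\pi .
$$

This is the pinning counterpart of the boson law of [11–13].

Formula (4.5) also gives the critical number of walks in Theorem 1. For $\eta=\pm\sigma$ and $1-c=e^{-\theta/\sigma^2}$, with $0<\theta<\pi/2$ fixed and $\sigma\to0$,

$$
n_c=\Big(\frac12-\frac\theta\pi\Big)\sigma^{-2}+O(\sigma^{-1}).
$$

These statements concern integer moments. We make no claim about the replica limit $n\to0$.

## Appendix

### A.1 Proof of Lemma 1

We use the standard localization and exponential-weight arguments [14]. Constants in this subsection may depend on $n$ and on the well.

Put $\chi_0=R(R^2+|\mathbf x|^2)^{-1/2}$ and $\chi_i=x_i(R^2+|\mathbf x|^2)^{-1/2}$, so that $\sum_{j=0}^n\chi_j^2=1$. The operator $T_n-\sum_j\chi_jT_n\chi_j$ has kernel

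$$\tfrac12T_n(\mathbf x,\mathbf x')\sum_j\big(\chi_j(\mathbf x)-\chi_j(\mathbf x')\big)^2,$$

and hence norm $O(R^{-2})$. For $i\ge1$ the function $\chi_i$ vanishes at $x_i=0$, so $\chi_iT_n\chi_i\le\lambda_{n-1}\chi_i^2$. Also $\chi_0\to0$ at infinity. Taking $R$ large, we find $\gamma>0$ and a finite set $B$ such that

$$
\lambda_n-T_n\ge\gamma-C\mathbf 1_B . \tag{A.1}
$$

Thus $\lambda_n$ lies above the essential spectrum. By the Perron–Frobenius theorem it is simple, with a positive eigenfunction $\psi$, which must then be symmetric.

For $h=\delta\min(|\mathbf x|,L)$, the eigenvalue equation shows that $\langle e^h\psi,(\lambda_n-T_n)e^h\psi\rangle$ is the quadratic form at $\psi$ of the kernel $\frac12T_n(\mathbf x,\mathbf x')(e^{h(\mathbf x)}-e^{h(\mathbf x')})^2$. This is at most $C\delta^2\|e^h\psi\|^2$. For small $\delta$, (A.1) therefore bounds $\|e^h\psi\|$ uniformly in $L$. Letting $L\to\infty$ proves the decay.

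### A.2 Proof of Lemma 2(i)

From now on all constants are absolute. We repeatedly use $\int\bar\nu(d\omega)/(\omega+\kappa)=\kappa^{-1/2}$. The division into equal, overlapping and disjoint pairs is customary for point interactions [13,16]. The sharp coefficient $2n$ comes from a Schur test with the following weights.

For pairs $A,B$ let $z=\sum_{i\notin A\cup B}\omega_i$, and define

$$
g_z(\omega)=\frac{\omega+z/n}{(\omega+z)^{3/4}},\qquad r_{AB}=\frac{\prod_{k\in B\setminus A}g_z(\omega_k)}{\prod_{i\in A\setminus B}g_z(\omega_i)},\qquad R_A=\sum_Br_{AB}.
$$

Since $r_{AB}r_{BA}=1$, any real numbers $\Phi_A$ satisfy $(\sum_A\Phi_A)^2\le\sum_AR_A\Phi_A^2$. The choice $\Phi_A=1/R_A$ gives $\sum_A1/R_A\le1$. Hence $W_A=L_+\Omega/R_A$ has the required sum. It remains to show, for $A=\{1,2\}$, that

$$
\sum_B\iint\frac{r_{AB}}\Omega\,\nu_c(d\omega_1)\,\nu_c(d\omega_2)\le L_+ . \tag{A.2}
$$

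*The term $B=A$.* It is at most $c^{-1}\int\omega^{-1/2}\nu_c(d\omega)$. By (4.1), the ranges $\omega<\epsilon^2$ and $\omega>1$ contribute $O(1)$. The middle range contributes at most $\frac2{\pi c^2}\ln\frac1\epsilon=\frac2\pi\ln\frac1\epsilon+O(1)$.

In the remaining terms we replace $\nu_c$ by $\bar\nu$, at the cost of a factor $c^{-2}=1+O(n^{-4})$. These terms are then scale invariant, so we may assume $\sum_{k\ge3}\omega_k=1$. From $(\omega+z)^{3/4}\le z^{3/4}+\omega^{3/4}$ we obtain

$$
H(z):=\int\frac{\bar\nu(d\omega)}{g_z(\omega)\sqrt{1+\omega}}\le\sqrt n\,z^{1/4}+C_0,\qquad C_0=\int\frac{\bar\nu(d\omega)}{\omega^{1/4}\sqrt{1+\omega}}<\infty. \tag{A.3}
$$

*Overlapping pairs.* For $B=\{1,k\}$ or $\{2,k\}$ with $k\ge3$, we have $z=1-\omega_k$. Integrating first over the shared variable gives

$$g_z(\omega_k)H(z)\le(\omega_k+1/n)(\sqrt n+C_0).$$

These terms sum to at most $4(\sqrt n+C_0)$.

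*Disjoint pairs.* For $B=\{k,l\}$ with $k,l\ge3$, we have $z=1-\omega_k-\omega_l$. Put

$$s_k=1-\omega_k,\qquad Y_{kl}=(\omega_k+z/n)(\omega_l+z/n).$$

Since $\Omega\ge\sqrt{(1+\omega_1)(1+\omega_2)}$, the integral is at most

$$
g_z(\omega_k)g_z(\omega_l)H(z)^2\le Y_{kl}(s_ks_l)^{-3/4}\big(n\sqrt z+C\sqrt n\big).
$$

We have $z\le s_ks_l\le1$ and $s_k+s_l\ge1$. Therefore

$$
\frac{\sqrt z}{(s_ks_l)^{3/4}}\le\frac12\Big(\frac1{s_k}+\frac1{s_l}\Big),\qquad\frac1{(s_ks_l)^{3/4}}\le\frac1{s_k}+\frac1{s_l}.
$$

Moreover $z\le s_k$, so $\sum_{l\ne k}Y_{kl}\le2s_k(\omega_k+1/n)$. It follows that

$$
\sum_{k<l}Y_{kl}\Big(\frac1{s_k}+\frac1{s_l}\Big)\le2\sum_{k\ge3}\Big(\omega_k+\frac1n\Big)\le4 .
$$

The disjoint pairs thus contribute at most $2n+O(\sqrt n)$. Adding the three contributions proves (A.2).

### A.3 Proof of Lemma 2(ii)

As in [11,13], we put the walks outside the interacting pair in a product state. Let $\phi\ge0$ be a unit vector of $L^2(\nu_c)$, and set

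$$\Gamma=\sum_{|A|=2}\prod_{i\notin A}\phi(\omega_i).$$

By Cauchy–Schwarz and the hypothesis,

$$
\langle\Psi,\Gamma\rangle^2\le\binom n2\sum_{|A|=2}\|\Pi_A\Psi\|^2\le\binom n2\Lambda\,\langle\Psi,(e^\Omega-1)\Psi\rangle .
$$

Take $\Psi=\mathbf 1_{\Omega>\delta}\,\Gamma/(e^\Omega-1)$ and let $\delta\to0$. This gives $\binom n2\Lambda\ge\sum_{t\ge1}\int\Gamma^2e^{-t\Omega}$.

Expand $\Gamma^2$ and drop the overlapping pairs. Put

$$\gamma_t=\int\phi\,e^{-t\omega}d\nu_c,\qquad\tau=n\int\omega\phi^2d\nu_c .$$

Jensen's inequality gives $\int\phi^2e^{-t\omega}d\nu_c\ge e^{-\tau t/n}$, so

$$
\Lambda\ge\sum_{t\ge1}e^{-\tau t}\Big[u_c(t)^2+\binom{n-2}2\gamma_t^4\Big]. \tag{A.4}
$$

Choose $\kappa=n^2\epsilon^2$ and $\phi=h/\|h\|$, where $h(\omega)=(\omega+\kappa)^{-1}$ on $[\kappa/n,\kappa n]$ and $h=0$ elsewhere. On this interval $d\nu_c/d\bar\nu=1+O(1/n)$. Up to factors $1+O(n^{-1/2})$, which are also bounded away from zero,

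$$
\int h\,d\nu_c=\kappa^{-1/2},\qquad\int h^2d\nu_c=\tfrac12\kappa^{-3/2},\qquad\int\omega h^2d\nu_c=\tfrac12\kappa^{-1/2}.
$$

With the same accuracy, $\tau=n\kappa$ and $\gamma_0^4=4\kappa$.

Next, $\int h(1-e^{-t\omega})d\nu_c\le c^{-1}\int\omega^{-1}(1-e^{-t\omega})d\bar\nu\le C\sqrt t$. Hence $\gamma_t^4\ge\gamma_0^4(1-C\sqrt{\kappa t})$, and the second part of (A.4) is at least

$$
\binom{n-2}2\frac{\gamma_0^4}\tau\Big(1-\tau-C\sqrt{\kappa/\tau}\Big)\ge2n-O(\sqrt n).
$$

For the first part, apply $c^m\ge1-m\epsilon$ to the number $m$ of contacts. Since $\sum_{s=0}^tu(s)u(t-s)=1$, we get $u_c(t)\ge u(t)-\epsilon$. Therefore

$$
\sum_{t\ge1}e^{-\tau t}u_c(t)^2\ge\sum_{t\ge1}e^{-\tau t}\Big[\frac1{\pi(t+1)}-\frac{2\epsilon}{\sqrt t}\Big]\ge\frac1\pi\ln\frac1\tau-C\ge\frac2\pi\ln\frac1\epsilon-O(\ln n).
$$

Adding the two parts proves (ii).

### A.4 Proof of Lemma 2(iii)

For $|A|=j\ge3$ take

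$$
W_A=\frac32\Big(\frac{\sqrt n}c\Big)^j\Big[\prod_{i\in A}\Big(\omega_i+\frac1n\Big)-n^{-j}\Big].
$$

Use (4.1), rescale $\omega_i=v_i/n$, and note that $\int(1+v)^{-t}\bar\nu(dv)=u(t-1)$ for $t\ge1$. By (2.3),

$$
\int\frac{d\nu_c^{\otimes j}}{W_A}\le\frac23\int\frac{d\bar\nu^{\otimes j}}{\prod_i(1+v_i)-1}=\frac23\sum_{t\ge0}u(t)^j\le1 .
$$

So $W_A$ is a majorant. Summing (4.3) and extending the sum to all subsets $A$, we obtain

$$
\sum_{j\ge3}\Big(\frac c{\sqrt n}\Big)^j\binom Kj\le\frac32\Big[\prod_{i=1}^n\Big(1+\frac1n+\omega_i\Big)-\Big(1+\frac1n\Big)^n\Big]\le\frac{3e}2\,(e^\Omega-1).
$$

Since $3e/2<5$, this proves (iii).
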